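\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Lan}{Lan}
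\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Path}{Path}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\TwSp}{\mathrm{TwSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spcn}{\mathrm{Sp}^{\mathrm{cn}}}
\newcommand{\PrL}{\mathrm{Pr}^{L}_{\mathrm{St}}}
\newcommand{\Cat}{\widehat{\mathrm{Cat}}_\infty}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\oop}{\mathrm{op}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Six Functors for Total Categories of Twisted Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

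\begin{document}

\begin{abstract}
Hedenlund and Moulinos attach to every space a total category of twisted spectra, and construct an exceptional pushforward along those maps that induce an equivalence on spaces of twists.
We remove this hypothesis. We embed spaces into an $\infty$-category of spaces with a group of twists, and construct on it a 6-functor formalism in which every morphism is exceptional.
Some enlargement is unavoidable: on spaces themselves, a 6-functor formalism with the given tensor products and pullbacks has no exceptional maps other than equivalences and maps out of the empty space.
We also determine the pullback squares of spaces that satisfy base change, and the maps for which $f^! \simeq f^*$. Between non-empty finite complexes, the latter are exactly the mod $2$ homology equivalences.
The main tool is an identification of the total categories with untwisted local systems of modules over the Thom spectrum of the Picard space.
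\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and Aim}

Twisted spectra were introduced by Douglas~\cite{Dou05} as a home for the Floer homotopy types of non-trivially polarized manifolds.
Write $\fb = B\Pic(\bS)$ and $\fb^A = \Map(A,\fb)$.
A \emph{twist} $\tau \in \fb^A$ is a local system of $\infty$-categories on the space $A$ with fiber $\Sp$, and its sections form the $\infty$-category $\TwSp(A,\tau)$ of twisted spectra.
Twists add under the tensor product, so a monoidal category only appears once the twist is allowed to vary.
This led Hedenlund--Moulinos~\cite{HM23} to the \emph{total category}
\[
\TwSp(A) = \colim_{\tau \in \fb^A} \TwSp(A,\tau) \in \PrL \,.
\]
They prove that $\TwSp(A)$ is closed symmetric monoidal, and that a map $f : A \to B$ gives a symmetric monoidal functor $f^*$ with a right adjoint $f_*$.
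Under the hypothesis
\begin{equation}\label{eq:hyp}
\fb^f : \fb^B \longto \fb^A \ \text{ is an equivalence} \tag{$\ast$}
\end{equation}
they also construct a left adjoint $f_!$ of $f^*$, and prove base change and the projection formula for it~\cite[Section 5]{HM23}.
The hypothesis is severe. Indeed, they report knowing no map that satisfies it other than the equivalences~\cite[Remark 5.2.8]{HM23}.

\begin{question}
Do the total categories belong to a 6-functor formalism in which $f_!$ is defined for every map?
\end{question}

\begin{question}
For which maps does one have $f^! \simeq f^*$, and for which pullback squares does base change hold?
\end{question}

The aim of this paper is to settle both questions.
Let us first place them among earlier work.
For a fixed twist, the operations $f_! \dashv f^* \dashv f_*$ exist for all maps~\cite[Section 3]{HM23}, as they do for parametrized spectra~\cite{MS06,ABG18}.
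Twisted presheaves on $\infty$-categories are studied in~\cite{HO26}, and six functors for sheaves twisted by a gerbe in~\cite[Appendix B]{Par26}.
The difficulty specific to the total category is that the space of twists varies contravariantly with $A$, and we know of no work on it beyond~\cite{HM23}.
For coherence we rely on the general construction of 6-functor formalisms due to Liu--Zheng and Mann, in the form given in~\cite{HeM24,CLL25}.

\subsection*{Main Results}

We regard the group of twists as part of the geometry.
Let $\cT$ be the $\infty$-category of pairs $(A;G)$, where $A$ is a space and $G$ is a connective spectrum with a map to $\fb^A$.
Morphisms are covariant in $A$ and contravariant in $G$.
The functor $\iota : \cS \to \cT$ given by $\iota A = (A;\fb^A)$ is fully faithful.

\begin{maintheorem}\label{thm:A}
There is a 6-functor formalism on $\cT$ in which every morphism is exceptional, and whose categories, tensor products and pullbacks restrict along $\iota$ to those of~\cite{HM23}.
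In particular, every map of spaces $f : A \to B$ gives an adjunction
\[
f_! : \TwSp(A) \rightleftarrows \TwSp(B) : f^! \,.
\]
The functors $f_!$ are compatible with composition, satisfy the projection formula, and satisfy base change for fiber products formed in $\cT$.
If $f$ satisfies \eqref{eq:hyp}, then $f_!$ is the functor of~\cite{HM23}.
\end{maintheorem}

The remaining results rest on a computation of the total category.
Let $M$ be the Thom spectrum of the identity of $\Pic(\bS)$. It is a non-zero $\bE_\infty$-ring in which $2=0$.
Let $Q_A$ be the cofiber of the map $\fb \to \fb^A$ given by constant twists.

\begin{maintheorem}\label{thm:B}
There is a symmetric monoidal equivalence
\[
\TwSp(A) \simeq \Fun\bigl(A, \Fun(Q_A, \Mod_M)\bigr) \,,
\]
natural in $A$. The tensor product on the right is pointwise in $A$ and Day convolution in $Q_A$.
\end{maintheorem}

So the total category is untwisted, and it lives at the prime $2$.
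This lets us find the exact range of the identity $f^! \simeq f^*$.
Let $F_f$ be the fiber of $\fb^B \to \fb^A$.

\begin{maintheorem}\label{thm:C}
For a map $f : A \to B$ with $A$ non-empty, the following are equivalent.
\begin{enumerate}
\item The functor $f^*$ has a left adjoint.
\item The functor $f^!$ preserves colimits.
\item There is an equivalence $f^! \simeq f^*$.
\item The groups $\pi_0 F_f$ and $\pi_1 F_f/2$ are finite, $\pi_1 F_f$ has no $2$-torsion, $\pi_n F_f$ is uniquely $2$-divisible for $n \geq 2$, and the kernel of $[B,\Pic(\bS)] \to [A,\Pic(\bS)]$ is finitely generated.
\end{enumerate}
If $A$ and $B$ are finite complexes, these conditions hold if and only if $f$ is a mod $2$ homology equivalence, while \eqref{eq:hyp} holds if and only if $f$ is an integral homology equivalence.
\end{maintheorem}

The functor $\iota$ does not preserve fiber products.
A pullback square of spaces therefore only comes with a base change transformation $\beta : g^* f_! \to f'_! g'^*$.
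Proposition~\ref{prop:criterion} says exactly when $\beta$ is an equivalence, and leads to the following result.

\begin{maintheorem}\label{thm:D}
For a map $f : A \to B$ with $A$ non-empty, the following are equivalent.
\begin{enumerate}
\item For every fiber $Y$ of $f$, the map $\fb \to \fb^Y$ is an equivalence.
\item Every base change of $f$ satisfies \eqref{eq:hyp}.
\item For every base change $u$ of $f$, the functor $u^*$ has a left adjoint, and these left adjoints satisfy the Beck--Chevalley condition.
\item For every base change $u$ of $f$, the transformation $\beta$ is an equivalence for every pullback of $u$.
\end{enumerate}
\end{maintheorem}

One might still hope that a different choice of functors $f_!$ gives a formalism on $\cS$ itself.
This is false, even if one asks for no coherence at all.

\begin{maintheorem}\label{thm:E}
Let $E$ be a class of maps of spaces that contains the equivalences and is closed under composition, base change and diagonals.
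Suppose given functors $f_! : \TwSp(A) \to \TwSp(B)$ for $f \in E$, with $\id_! \simeq \id$, for which base change and projection formula equivalences exist.
Then every map in $E$ is an equivalence or has empty source.
\end{maintheorem}

The closure conditions on $E$ are those in the definition of a 6-functor formalism in~\cite{HeM24}.
The answer to the first question is therefore yes on $\cT$ and no on $\cS$.

\subsection*{Terminology and Notation}

\begin{itemize}
\item We follow~\cite{HA,HM23} for $\infty$-categorical notation. Thus $\cS$ denotes spaces, and $\PrL$ denotes presentable stable $\infty$-categories and left adjoints.
\item The $\infty$-category $\Spcn$ of connective spectra is identified with that of grouplike $\bE_\infty$-spaces. Fibers and loops of connective spectra are formed in $\Spcn$, so they agree with those of the underlying spaces. An abelian group also denotes its Eilenberg--Mac Lane spectrum.
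\item Homology has coefficients in $\bF_2$ unless otherwise stated, and is always that of the underlying space when applied to an object of $\Spcn$.
\item For a space $K$ and a ring spectrum $R$ we put $R[K] = R \otimes \Sigma^\infty_+ K$. The fiber of $A \to B$ over $b$ is $A_b$.
\end{itemize}

\section{Preliminaries}

This section sets up three tools: Kan extensions for local systems of categories, a categorical Thom construction, and the extension theorem for 6-functor formalisms.

\subsection{Local systems of categories}

Let $K$ be a space and $\cF : K \to \PrL$ a functor, and write $\Gamma(K,\cF) = \lim_K \cF$.
A map $h : K' \to K$ gives a restriction functor $\Res_h : \Gamma(K,\cF) \to \Gamma(K',\cF h)$.
The following facts are standard; see~\cite[Section 4.3]{HL13} and~\cite[Sections 1.5 and 3.3]{HM23}.

\begin{lemma}\label{lem:kan}
\leavevmode
\begin{enumerate}
\item The functor $\Res_h$ has a left adjoint $\Lan_h$ and a right adjoint $\Ran_h$, with stalks
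\[
(\Lan_h X)_k \simeq \colim_{K'_k} X \,, \qquad (\Ran_h X)_k \simeq \lim_{K'_k} X \,.
\]
In particular, they satisfy the Beck--Chevalley condition for pullback squares of spaces.
\item The functors $\Lan_k : \cF(k) \to \Gamma(K,\cF)$, for $k \in K$, exhibit $\Gamma(K,\cF)$ as $\colim_K \cF$. Under this identification, $\Lan_h$ is the functor induced on colimits.
\item The functor on sections induced by a map $\cF \to \cF'$ is computed stalkwise, and so is its right adjoint.
\end{enumerate}
\end{lemma}

\subsection{Categorical Thom spectra}

The functor $\cS_{/\fb} \to \PrL$ sending $(K,\tau)$ to $\TwSp(K,\tau)$ and $h$ to $\Lan_h$ is symmetric monoidal~\cite[Proposition 3.4.1]{HM23}.
On commutative algebras it gives a functor
\[
T : \Spcn_{/\fb} \longto \CAlg(\PrL) \,, \qquad (\tau : G \to \fb) \longmapsto \TwSp(G,\tau) \,,
\]
which takes finite direct sums to tensor products.
If $\tau$ is the zero map, then $T(G)$ is $\Fun(G,\Sp)$ with Day convolution.
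For a map $q : H \to G$ over $\fb$ we have $T(q) = \Lan_q$, and its right adjoint $\Res_q$ preserves colimits.

\begin{lemma}\label{lem:thom}
Let $q : H \to G$ be a map in $\Spcn_{/\fb}$.
\begin{enumerate}
\item The category $T(H)$ is generated under colimits by invertible objects.
\item The map $X \otimes \Res_q Y \to \Res_q(\Lan_q X \otimes Y)$ is an equivalence for all $X \in T(H)$ and $Y \in T(G)$.
\item Let $r : H \to H'$ be another map over $\fb$, and let $q' : H' \to G'$ and $r' : G \to G'$ be the maps to the pushout $G' = G \oplus_H H'$. Then the Beck--Chevalley map $\Lan_r \Res_q \to \Res_{q'} \Lan_{r'}$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h \in H$, identify the fiber at $h$ with $\Sp$ and put $L_h = \Lan_h \bS$.
The stalk functors are jointly conservative, so the shifts of the $L_h$ generate.
The product $L_h \otimes L_{-h}$ is $\Lan_0$ of an invertible spectrum, and hence is a shift of the unit. This proves (1).

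The map in (2) is an equivalence for invertible $X$, as it is for any symmetric monoidal left adjoint. Both sides preserve colimits in $X$, so (2) follows from (1).

A pushout square in $\Spcn$ is a pushout, and hence a pullback, in $\Sp$. Its underlying square of spaces is therefore a pullback, and (3) follows from Lemma~\ref{lem:kan}.
\end{proof}

We will need the universal case $\id : \fb \to \fb$.
As $\fb$ is connected, the stalk at $0$ is conservative, so the unit $\Lan_0 \bS$ is a compact generator of $T(\fb)$.
By~\cite[Proposition 7.1.2.7]{HA} there is a symmetric monoidal equivalence $T(\fb) \simeq \Mod_M$, where
\[
M = \Res_0 \Lan_0 \bS \simeq \colim \bigl( \Pic(\bS) \to \Sp \bigr) \,.
\]
This is a case of the description of twisted spectra as modules over Thom spectra in~\cite{Dou05,CCRY23,HM23}.

\begin{lemma}\label{lem:M}
The ring $M$ is non-zero, and $\Sigma M \simeq M$ as $M$-modules.
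For every spectrum $X$ there is a natural isomorphism $\pi_*(M \otimes X) \cong \pi_* M \otimes_{\bF_2} H_*(X)$, and $M \otimes X$ is a free $M$-module of rank $\dim H_*(X)$.
\end{lemma}

\begin{proof}
The unit of $M$ generates $\pi_0$ of the summand of $M$ given by the colimit over $B\GL_1(\bS)$.
This group is the quotient of $\bZ$ by the action of $\pm 1$, that is, $\bZ/2$.
Hence $M \neq 0$, and $2 = 0$ in $\pi_0 M$.
By Mahowald's theorem, $\bF_2$ is the free $\bE_2$-ring with a nullhomotopy of $2$; see~\cite[Section 4]{MNN15}.
We get an $\bE_2$-map $\bF_2 \to M$, and so $M \otimes X \simeq M \otimes_{\bF_2} (\bF_2 \otimes X)$.

The loop in $\fb$ given by $\Sigma \bS \in \Pic(\bS)$ acts on the fiber $\Sp$ by suspension.
The functor $\Lan_0$ belongs to a cocone on $\fb$, so $\Lan_0 \Sigma \bS \simeq \Lan_0 \bS$. This says that $\Sigma M \simeq M$.
\end{proof}

\subsection{Six-functor formalisms}

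Let $\cC$ be an $\infty$-category with finite limits.
Let $E$ be a class of \emph{exceptional} morphisms, containing the equivalences and closed under composition, base change and diagonals.
Following~\cite{HeM24}, a \emph{3-functor formalism} is a lax symmetric monoidal functor $D : \Corr(\cC,E) \to \Cat$.
It encodes $\otimes$, $f^*$ and $f_!$, together with base change and the projection formula.
It is a \emph{6-functor formalism} if these functors have right adjoints.

\begin{theorem}[Liu--Zheng, Mann; {\cite[Proposition 3.3.3]{HeM24}, \cite[Theorem B]{CLL25}}]\label{thm:LZM}
Let $I$ and $P$ be wide subcategories of $\cC$ that are closed under base change and satisfy 2-out-of-3.
Suppose that $I \cap P$ consists of the equivalences, and that every morphism has the form $p \circ i$ with $i \in I$ and $p \in P$.
Let $D : \cC^{\oop} \to \CAlg(\Cat)$ be a functor with the following properties.
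\begin{enumerate}
\item[(a)] For $i \in I$, the functor $i^*$ has a left adjoint $i_\sharp$ satisfying base change and the projection formula.
\item[(b)] For $p \in P$, the functor $p^*$ has a right adjoint $p_*$ satisfying base change and the projection formula.
\item[(c)] For $i \in I$ and $p \in P$ with the same target, and with base changes $i'$ and $p'$ along each other, the canonical map $i_\sharp p'_* \to p_* i'_\sharp$ is an equivalence.
\end{enumerate}
Then $D$ extends to a 3-functor formalism in which every morphism is exceptional, with $i_! \simeq i_\sharp$ and $p_! \simeq p_*$.
\end{theorem}

\begin{rmk}\label{rmk:dual}
The conclusion also holds if, instead, every morphism has the form $i \circ p$.
Indeed, passing to opposite categories exchanges left and right adjoints. It therefore exchanges (a) and (b), and it preserves (c); see the remark after~\cite[Definition 2.1]{CLL25}.
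We may thus apply the theorem to $D(-)^{\oop}$ with $I$ and $P$ interchanged, and then take opposites again.
\end{rmk}

\section{Spaces with a Group of Twists}

We now prove Theorem~\ref{thm:A}.
A morphism of $\cT$ has one part that changes the space and one that changes the twists.
The first will play the role of an open immersion. The second will play the role of a proper map, much as affine morphisms do for quasi-coherent sheaves.

\subsection{The Category and Its Coefficients}

\begin{definition}
Let $\cT^{\oop}$ be the comma category of the identity of $\Spcn$ over the functor $\fb^{(-)} : \cS^{\oop} \to \Spcn$.
An object $(A;G)$ of $\cT$ is a space $A$ with a map of connective spectra $G \to \fb^A$, written $g \mapsto \tau_g$.
A morphism $(f,q) : (A;G) \to (B;H)$ consists of a map $f : A \to B$ and a map $q : H \to G$ over $\fb^A$.
\end{definition}

Colimits in this comma category are formed componentwise.
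Hence $\cT$ has finite limits, with final object $(\ast;0)$ and fiber products
\begin{equation}\label{eq:pullback}
(A;G) \times_{(B;H)} (B';H') \simeq (A \times_B B' ;\, G \oplus_H H') \,.
\end{equation}
Put $\iota A = (A;\fb^A)$.
Since $\fb^A$ is final in $\Spcn_{/\fb^A}$, we have $\Map_{\cT}(\iota A,(B;H)) \simeq \Map(A,B)$.
In particular, $\iota$ is fully faithful.

\begin{construction}\label{con:D}
For $(A;G) \in \cT$ and $a \in A$, let $G_a \in \Spcn_{/\fb}$ be $G$ equipped with the map $\ev_a : G \to \fb^A \to \fb$. We set
\[
\TwSp(A;G) = \lim_{a \in A} T(G_a) \in \CAlg(\PrL) \,.
\]
To make this a functor on $\cT^{\oop}$, let $\cT_\bullet \to \cT$ be the left fibration classified by $(A;G) \mapsto A$.
The assignment $(A,a;G) \mapsto T(G_a)$ is a functor on $\cT_\bullet^{\oop}$.
We take its right Kan extension along the right fibration $\cT_\bullet^{\oop} \to \cT^{\oop}$, which is computed by limits over the fibers.
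\end{construction}

\begin{proposition}\label{prop:compare}
There is a symmetric monoidal equivalence $\colim_{g \in G} \TwSp(A,\tau_g) \simeq \TwSp(A;G)$, natural in $(A;G)$.
The restriction of $\TwSp(-;-)$ along $\iota$ consists of the total categories, tensor products and pullback functors of~\cite{HM23}.
\end{proposition}

\begin{proof}
The functor $g \mapsto \TwSp(A,\tau_g) = \lim_a \tau_g(a)$ is lax symmetric monoidal. This gives its colimit a symmetric monoidal structure, which for $G = \fb^A$ is that of~\cite[Proposition 5.3.1]{HM23}.
The projections to $\tau_g(a)$ are monoidal transformations, so they induce a natural symmetric monoidal functor
\[
\colim_{g \in G} \lim_{a \in A} \tau_g(a) \longto \lim_{a \in A} \colim_{g \in G} \tau_g(a) = \TwSp(A;G) \,.
\]
It is an equivalence because $\lim_A \simeq \colim_A$ preserves colimits, by Lemma~\ref{lem:kan}(2).
On the left, $\iota f$ acts through the functors $f^* : \TwSp(B,\sigma) \to \TwSp(A,f^*\sigma)$, followed by the map of colimits induced by $\fb^f$.
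This is the total pullback of~\cite[Construction 5.2.3]{HM23}.\footnote{The second of these functors is denoted $B\Pic(f)_!$ in~\cite{HM23}, where it is also described as an inclusion. It is not fully faithful in general, as one sees from Theorem~\ref{thm:B} for $\ast \to S^0$.}
\end{proof}

\subsection{The Six Functors}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $I$ consist of the morphisms $(f,q)$ for which $q$ is an equivalence, and $P$ of those for which $f$ is an equivalence.
Both classes satisfy 2-out-of-3, both are closed under base change by \eqref{eq:pullback}, and $I \cap P$ consists of the equivalences.
Every morphism factors as
\[
(A;G) \xrightarrow{\ p = (\id,q)\ } (A;H) \xrightarrow{\ i = (f,\id)\ } (B;H) \,,
\]
where the middle term has structure map $H \to \fb^B \to \fb^A$.
By Remark~\ref{rmk:dual}, it suffices to check the three conditions of Theorem~\ref{thm:LZM}.

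(a) For $i = (f,\id) : (A;H) \to (B;H)$, the functor $i^*$ is $\Res_f$ for the local system $b \mapsto T(H_b)$. So $i_\sharp = \Lan_f$.
The base change of $i$ along $(g,r) : (B';H') \to (B;H)$ is $(A \times_B B';H') \to (B';H')$.
On stalks, the base change map and the projection formula map are
\[
\colim_{A_b} \Lan_r X \longto \Lan_r \colim_{A_b} X \quad \text{and} \quad \colim_{A_b} (Y_b \otimes X) \longto Y_b \otimes \colim_{A_b} X \,.
\]
These are equivalences, since $\Lan_r$ and $Y_b \otimes -$ preserve colimits.

(b) For $p = (\id,q) : (B;G) \to (B;H)$, the functor $p^*$ is stalkwise $\Lan_q$. By Lemma~\ref{lem:kan}(3), its right adjoint $p_*$ is stalkwise $\Res_q$.
The base change of $p$ along $(g,r)$ is $(B';G \oplus_H H') \to (B';H')$.
On stalks, the projection formula and base change are parts (2) and (3) of Lemma~\ref{lem:thom}.

(c) For $i$ and $p$ as above, the stalk of $i_\sharp p'_* X \to p_* i'_\sharp X$ at $b$ is the map $\colim_{A_b} \Res_q X \to \Res_q \colim_{A_b} X$.
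This is an equivalence since $\Res_q$ preserves colimits.

We obtain a 3-functor formalism with $(i \circ p)_! \simeq i_\sharp p_*$.
All of its categories are presentable, and $\otimes$, $(-)^*$ and $(-)_!$ preserve colimits. Hence it is a 6-functor formalism.
Proposition~\ref{prop:compare} identifies its restriction along $\iota$.
If $f$ satisfies \eqref{eq:hyp}, then $\iota f \in I$, so $f_!$ is left adjoint to $f^*$, as it is in~\cite{HM23}.
\end{proof}

\begin{rmk}
Since limits commute with each other, an object of $\TwSp(A)$ is a coherent family $(X_\tau)$ with $X_\tau \in \TwSp(A,\tau)$.
In terms of the operations for a fixed twist, the functors constructed above are
\[
(f_! X)_\sigma \simeq f_!(X_{f^*\sigma}) \,, \qquad (f_* X)_\sigma \simeq f_*(X_{f^*\sigma}) \,, \qquad
(f^* Y)_\tau \simeq \colim_{f^*\sigma \simeq \tau} f^* Y_\sigma \,, \qquad (f^! Y)_\tau \simeq \lim_{f^*\sigma \simeq \tau} f^* Y_\sigma \,.
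\]
Thus $f^*$ and $f^!$ differ in the way that homotopy orbits and homotopy fixed points do.
\end{rmk}

\section{Untwisting the Total Category}

The purpose of this section is to prove Theorem~\ref{thm:B}, in a form that also covers the fiber products of total categories needed later.
The argument is a categorified version of the shearing proof of the Thom isomorphism.

\subsection{The Untwisting Equivalence}

An object of $\cT$ over $\iota(\ast) = (\ast;\fb)$ is a pair $(A;G)$ with a lift $\fb \to G$ of the constant twists.
For such an object, put $\overline{G} = \cofib(\fb \to G)$.
Each $\iota A$ lies over $\iota(\ast)$, with $\overline{\fb^A} = Q_A$. If $A$ is pointed, then $Q_A \simeq \Map_*(A,\fb)$.

For $Q \in \Spcn$ we write $\Mod_M[Q]$ for $\Fun(Q,\Mod_M)$ with Day convolution.
This is $T(\fb \oplus Q)$, where $\fb \oplus Q \to \fb$ is the projection.

\begin{theorem}\label{thm:untwist}
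There is a symmetric monoidal equivalence
\[
\TwSp(A;G) \simeq \Fun\bigl(A, \Mod_M[\overline{G}]\bigr) \,,
\]
natural on $\cT_{/\iota(\ast)}$. If $\varphi = (f,q)$ is a morphism over $\iota(\ast)$, inducing $\bar q : \overline{H} \to \overline{G}$, then
\[
\varphi^* \simeq \Lan_{\bar q} \Res_f \,, \qquad \varphi_* \simeq \Ran_f \Res_{\bar q} \,, \qquad
\varphi_! \simeq \Lan_f \Res_{\bar q} \,, \qquad \varphi^! \simeq \Ran_{\bar q} \Res_f \,.
\]
\end{theorem}

\begin{proof}
For $a \in A$, the map $\ev_a : G \to \fb$ is a retraction of $\fb \to G$.
Together with the quotient map, it therefore gives an equivalence
\begin{equation}\label{eq:split}
G_a \overset{\simeq}\longto \fb \oplus \overline{G}
\end{equation}
over $\fb$, which is natural in the pointed object $(A,a;G)$.
The target, as a functor of $(A,a;G)$, is pulled back from $\cT_{/\iota(\ast)}$.
Applying $T$ and taking the limit over $a \in A$ gives the natural equivalence, and with it the formula for $\varphi^*$.
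The factorization $\varphi = i \circ p$ lies over $\iota(\ast)$, with $i^* \simeq \Res_f$ and $p^* \simeq \Lan_{\bar q}$.
The other three formulas follow from $\varphi_! \simeq i_\sharp p_*$ by passing to adjoints.
\end{proof}

Theorem~\ref{thm:B} is the case $G = \fb^A$.

\subsection{What the Total Category Remembers}

\begin{corollary}
The canonical functor $\TwSp(A,\tau) \to \TwSp(A)$ sends $X$ to zero if and only if every stalk of $X$ has vanishing mod $2$ homology.
\end{corollary}

\begin{proof}
The stalk at $a$ of the image of $X$ is $X_a \otimes L_\tau \in \Mod_M[Q_A]$, where $L_\tau$ is the invertible object from the proof of Lemma~\ref{lem:thom}.
It vanishes if and only if $X_a \otimes \one$ does, that is, if and only if $X_a \otimes M[\Omega Q_A] \simeq 0$.
Now apply Lemma~\ref{lem:M}.
\end{proof}

\begin{rmk}
The formalism on $\cT$ does not share this loss of information.
For example, $\TwSp(A;0)$ is the category of parametrized spectra.
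More generally, a twist $\tau$ gives a map $\bS \to \fb^A$, and hence an object $(A;\bS)$.
Each map $\ev_a : \bS \to \fb$ is null, since $\fb$ is connected.
The stalks of $\TwSp(A;\bS)$ are then equivalent to $\Fun(\Omega^\infty \bS,\Sp)$, and the functor $\TwSp(A,\tau) \to \TwSp(A;\bS)$ is conservative.
\end{rmk}

\section{The Exceptional Pullback}

By Theorem~\ref{thm:untwist}, comparing $f^!$ with $f^*$ amounts to comparing the two Kan extensions along a map of infinite loop spaces.
We carry out this comparison and deduce Theorem~\ref{thm:C}.

\subsection{Infinite Loop Spaces with Finite Homology}

We will use two elementary facts.
A simply connected space is mod $2$ acyclic if and only if its homotopy groups are uniquely $2$-divisible.
Also, a map of connected objects of $\Spcn$ whose cofiber has uniquely $2$-divisible homotopy groups is a mod $2$ homology equivalence.
Both follow from the Serre spectral sequence.

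The next lemma is a form of the torus theorem of Hubbuck and Lin that needs no finite type hypothesis.
We deduce it from two known results.
\begin{itemize}
\item (Miller~\cite[Theorem C]{Mil84}.) If $X$ is a nilpotent space with bounded mod $p$ homology, then $\Map_*(B\bZ/p,X)$ is contractible.
\item (McGibbon~\cite{McG97}.) If $X$ is a connected infinite loop space with torsion fundamental group, then the $p$-completion of its $B\bZ/p$-nullification is contractible.
\end{itemize}

\begin{lemma}\label{lem:torus}
For $F \in \Spcn$, the total homology $H_*(F)$ is finite-dimensional if and only if $\pi_0 F$ and $\pi_1 F/2$ are finite, $\pi_1 F$ has no $2$-torsion, and $\pi_n F$ is uniquely $2$-divisible for $n \geq 2$.
\end{lemma}

\begin{proof}
All components of $F$ are equivalent, so we may assume that $F$ is connected. Let $\widetilde{F}$ be its universal cover and put $\pi = \pi_1 F$.

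Suppose that $H_*(F)$ is finite-dimensional.
By Miller's theorem, $\Map_*(B\bZ/2,F)$ is contractible.
Since $\Map_*(B\bZ/2,B\pi)$ is discrete, $\Map_*(B\bZ/2,\widetilde{F})$ is contractible too.
So $\widetilde{F}$ is its own nullification, and McGibbon's theorem shows that its $2$-completion is contractible.
Hence $\widetilde{F}$ is mod $2$ acyclic.

We may therefore assume, for both implications, that $\pi_n F$ is uniquely $2$-divisible for $n \geq 2$.
Then $H_*(F) \cong H_*(B\pi)$.
By Cartan's computation~\cite[Theorem V.6.6]{Bro82}, this is additively the tensor product of the exterior algebra on $\pi/2$ and the divided power algebra on the $2$-torsion subgroup $\ker(2 : \pi \to \pi)$.
It is finite-dimensional exactly when the first group is finite and the second is zero.
\end{proof}

\subsection{Comparing the Kan Extensions}

Fix a map $q : H \to G$ in $\Spcn$ with fiber $F$, and put $N = \ker(\pi_1 H \to \pi_1 G)$. Note that $N$ is a quotient of $\pi_1 F$.
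We consider
\[
\Lan_q, \Ran_q : \Fun(H,\Mod_M) \longto \Fun(G,\Mod_M) \,.
\]
Put $R = M[\Omega H]$ and $R' = M[\Omega G]$.
Local systems on the identity components are modules over these $\bE_\infty$-rings, and the two Kan extensions between the identity components are $R' \otimes_R -$ and $\Hom_R(R',-)$.
By translation, the same description applies on every component of $H$.

\begin{lemma}\label{lem:three}
We have $\Lan_q \simeq \Ran_q$ in each of the following cases.
\begin{enumerate}
\item The space $F$ is a finite set.
\item The map $q$ is the cofiber of a map $\Sigma \bZ^r \to H$.
\item The map $q$ is the cofiber of a map $V \to H$, where $V \in \Spcn$ is connected with uniquely $2$-divisible homotopy groups, and $N$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) all fibers of $q$ are finite sets. The norm map $\Lan_q \to \Ran_q$ is then stalkwise the map from a finite sum to a finite product, and so is an equivalence.
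In the other cases $q$ is bijective on $\pi_0$ and surjective on $\pi_1$, and it suffices to show that $R' \otimes_R - \simeq \Hom_R(R',-)$.

In case (2) we have a cofiber sequence $\bZ^r \to \Omega H \to \Omega G$.
Hence $R' \simeq R \otimes_S M$, where $S = M[\bZ^r]$.
The $S$-module $M$ is the Koszul complex on the elements $t_i - 1$, where the $t_i$ are the generators of $\bZ^r$.
So it is perfect, and $\Hom_S(M,S) \simeq \Sigma^{-r} M$ as $S$-modules.
Restricting along the unit $M \to S$ gives the same equivalence of $M$-modules.
By base change, $R'$ is perfect over $R$ and $\Hom_R(R',R) \simeq \Sigma^{-r} R'$ as $R'$-modules.
Thus $\Hom_R(R',-) \simeq \Sigma^{-r} R' \otimes_R -$, and the shift is trivial by Lemma~\ref{lem:M}.

In case (3) the group $N$ is finite and $2$-divisible, so it has odd order.
Then $e = \sum_{n \in N} n$ is an idempotent of $\pi_0 R$ which maps to $1$ in $\pi_0 R'$.
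The homotopy groups of the cofiber of $\tau_{\geq 2} H \to \tau_{\geq 2} G$ are $\ker(\pi_1 V \to N)$ and the groups $\pi_n V$ for $n \geq 2$, all of which are uniquely $2$-divisible.
Hence the map $\Omega_0 H \to \Omega_0 G$ of identity components is a mod $2$ homology equivalence.
By Lemma~\ref{lem:M} we have
\[
\pi_* R \cong \pi_* M \otimes \bF_2[\pi_1 H] \otimes H_*(\Omega_0 H) \,,
\]
and likewise for $R'$. Since $e \, \bF_2[\pi_1 H] \cong \bF_2[\pi_1 G]$, it follows that $R[e^{-1}] \simeq R'$.
So $R'$ is a direct factor of the ring $R$, and both functors are the projection to this factor.
\end{proof}

\begin{proposition}\label{prop:ambi}
The following are equivalent.
\begin{enumerate}
\item The functor $\Lan_q$ preserves limits.
\item The functor $\Ran_q$ preserves colimits.
\item There is an equivalence $\Lan_q \simeq \Ran_q$.
\item The homology $H_*(F)$ is finite-dimensional and $N$ is finitely generated.
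\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (3) implies (1) and (2). We show that each of (1) and (2) implies (4), and that (4) implies (3).
\begin{description}
\item[Step 1] Assume (1) or (2). Write $X_\alpha$ for the $R$-module given by a local system $X$ on the component $\alpha$ of $H$, and put $J = \ker(\pi_0 q)$. Then
\[
(\Lan_q X)_0 \simeq \bigoplus_{\alpha \in J} R' \otimes_R X_\alpha \,, \qquad (\Ran_q X)_0 \simeq \prod_{\alpha \in J} \Hom_R(R',X_\alpha) \,.
\]
Considering local systems supported on the identity component, we see that $R' \otimes_R -$ preserves limits or $\Hom_R(R',-)$ preserves colimits.
Either way, $R'$ is a perfect $R$-module.

For $\alpha \in J$, let $X^{\alpha}$ be the module $R'$ placed on the component $\alpha$ and extended by zero.
The sum of the $X^\alpha$ is also their product.
Our assumption then shows that $\bigoplus_J W \to \prod_J W$ is an equivalence, where $W$ is $R' \otimes_R R'$ or $\Hom_R(R',R')$.
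In both cases $W$ has $R' \neq 0$ as a retract, so $J$ is finite.
Taking $X$ to be constant, we find that $M[F] \simeq \bigoplus_J R' \otimes_R M$ is a perfect $M$-module.
By Lemma~\ref{lem:M}, $H_*(F)$ is finite-dimensional.

\item[Step 2] Under the same assumption, put $\pi = \pi_1 H$.
The $R$-module $M[\pi/N]$ is the filtered colimit of the $M[\pi/L]$, taken over finitely generated subgroups $L \subseteq N$.
Consider the $R$-linear map
\[
R' \longto M[\pi_1 G] \longto M[\pi/N] \,,
\]
whose second arrow projects onto the summand spanned by the image of $\pi$.
It sends $1$ to a non-zero element.
Since $R'$ is compact, the map factors through some $M[\pi/L]$.
As $N$ acts trivially on $\pi_0 R'$, the image of $1$ is a non-zero $N$-invariant element of $\bigoplus_{\pi/L} \pi_0 M$.
Its support is a non-empty finite set on which $N/L$ acts freely.
So $N/L$ is finite, and $N$ is finitely generated. This proves (4).

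\item[Step 3] Assume (4), so that Lemma~\ref{lem:torus} applies to $F$.
Choose a map $\bZ^r \to \pi_1 F$ that is an isomorphism mod $2$.
Since $\pi_1 F$ has no $2$-torsion, this map is injective and its cokernel $C$ is uniquely $2$-divisible.
Put
\[
H_1 = \cofib(\tau_{\geq 2} F \to H) \,, \qquad H_3 = \cofib(\tau_{\geq 1} F \to H) \,.
\]
There is a cofiber sequence $\Sigma \pi_1 F \to H_1 \to H_3$, and we let $H_2$ be the cofiber of $\Sigma \bZ^r \to \Sigma \pi_1 F \to H_1$.
This factors $q$ as
\[
H \longto H_1 \longto H_2 \longto H_3 \longto G \,.
\]
The first map is an isomorphism on $\pi_1$ and falls under case (3) of Lemma~\ref{lem:three}.
The second falls under case (2).
The third is the cofiber of a map $\Sigma C \to H_2$. Its kernel on $\pi_1$ is a quotient of both $N$ and $C$, so it is finitely generated and $2$-divisible, and hence finite. This is case (3) again.
The last map has fiber $\pi_0 F$ and falls under case (1).
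Kan extensions compose, so $\Lan_q \simeq \Ran_q$. \qedhere
\end{description}
\end{proof}

\subsection{The Criterion and Some Examples}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $q : Q_B \to Q_A$ be induced by $f$.
By Theorem~\ref{thm:untwist}, we have $f^* \simeq \Lan_q \Res_f$ and $f^! \simeq \Ran_q \Res_f$.
Choose $a \in A$.
We recover $\Lan_q$ from $f^*$, and $\Ran_q$ from $f^!$, by restricting to objects that are constant along $B$ and evaluating at $a$.
These two operations, like $\Res_f$, preserve limits and colimits.
By the adjoint functor theorem, conditions (1)--(3) of the theorem are therefore equivalent to conditions (1)--(3) of Proposition~\ref{prop:ambi}.
By \eqref{eq:split} we have $\fb^f \simeq \id_{\fb} \oplus q$.
So $q$ has fiber $F_f$, and its kernel on $\pi_1$ is that of $[B,\Pic(\bS)] \to [A,\Pic(\bS)]$.
Proposition~\ref{prop:ambi} and Lemma~\ref{lem:torus} now give the equivalence with (4).

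Suppose that $A$ and $B$ are finite, and let $Y$ be the mapping cone of $f$, so that $F_f \simeq \Map_*(Y,\fb)$.
If $f$ is a mod $2$ homology equivalence, then $\widetilde{H}_*(Y;\bZ)$ is finite of odd order.
By the Atiyah--Hirzebruch spectral sequence, every $\pi_n F_f$ is finite of odd order, and (4) holds.
If $f$ is an integral homology equivalence, then $\Sigma^\infty_+ f$ is an equivalence, and \eqref{eq:hyp} holds because $\fb$ is an infinite loop space.

For the converses, recall that $\Omega^2 \fb \simeq \GL_1(\bS)$, whose identity component is equivalent as a pointed space to that of $\Omega^\infty \bS$.
Hence $\pi_n F_f \cong \pi_{n-2} DY$ for $n \geq 3$, where $DY$ is the Spanier--Whitehead dual of $\Sigma^\infty Y$.
Suppose that these groups are uniquely $p$-divisible for a prime $p$.
Then the finite spectrum $DY/p$ has only finitely many non-zero homotopy groups, each of them a finite $p$-group.
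It is therefore acyclic for all Morava K-theories $K(m)$.
For large $m$, the Atiyah--Hirzebruch spectral sequence for $K(m)_*(DY/p)$ collapses.
So $DY/p$ has no mod $p$ homology, and neither does $\Sigma^\infty Y$.
Condition (4) lets us apply this with $p = 2$, and \eqref{eq:hyp} lets us apply it with every $p$.
\end{proof}

\begin{example}[Spheres]
For $n \geq 1$, a map $S^n \to S^n$ of degree $d$ has $f^! \simeq f^*$ if and only if $d$ is odd. It satisfies \eqref{eq:hyp} if and only if $d = \pm 1$.
Pullback along $\ast \to S^n$ or $S^n \to \ast$ has no left adjoint for any $n \geq 0$.
\end{example}

\begin{example}[Non-equivalences satisfying \eqref{eq:hyp}]\label{ex:hyp}
A degree one map from the Poincar\'e homology sphere to $S^3$ satisfies \eqref{eq:hyp}.
It has degree $120$ on $\pi_3$, so \eqref{eq:hyp} does not force an isomorphism on higher homotopy groups, contrary to~\cite[Remark 5.2.8]{HM23}.

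For infinite complexes, \eqref{eq:hyp} does not even force a homology equivalence.
By a theorem of Lee, recalled in~\cite[Section 5]{Car23}, the reduced stable cohomotopy of $K = K(\bZ/p,2)$ vanishes.
Thus $\Map_*(\Sigma^2 K,\fb) \simeq \Map_*(K,\GL_1(\bS))$ is contractible, and $\Sigma^2 K \to \ast$ satisfies \eqref{eq:hyp}.
\end{example}

\section{Base Change over Spaces}

Finally, we measure the difference between fiber products in $\cS$ and in $\cT$, and prove Theorems~\ref{thm:D} and~\ref{thm:E}.
We use Theorem~\ref{thm:untwist} throughout.

\subsection{The Base Change Transformation}

Consider a pullback square of spaces
\[
\begin{tikzcd}
A' \arrow[r,"g'"] \arrow[d,"f'"'] & A \arrow[d,"f"] \\
B' \arrow[r,"g"] & B \,.
\end{tikzcd}
\]
The fiber product of $\iota f$ and $\iota g$ in $\cT$ is $(A';K)$, where $K = \fb^A \oplus_{\fb^B} \fb^{B'}$.
Denote its projections by $\tilde f$ and $\tilde g$.
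The Mayer--Vietoris map $c : K \to \fb^{A'}$ defines a morphism $\kappa : \iota A' \to (A';K)$ in $P$, so that $\kappa_! \simeq \kappa_*$.

\begin{definition}
The \emph{base change transformation} of the square is
\[
\beta : g^* f_! \simeq \tilde f_! \, \tilde g^* \longto \tilde f_! \, \kappa_* \kappa^* \tilde g^* \simeq f'_! \, g'^* \,,
\]
where the middle map is the unit of $\kappa^* \dashv \kappa_*$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Suppose that $A'$ is non-empty. Then $\beta$ is an equivalence if and only if $\pi_0 c$ is injective and $\Omega c$ is a mod $2$ homology equivalence.
\end{proposition}

\begin{proof}
Let $\bar c : \overline{K} \to Q_{A'}$ be the induced map.
Choosing a point of $A'$ gives $c \simeq \id_{\fb} \oplus \bar c$, so the condition on $c$ is equivalent to the same condition on $\bar c$.
Let $Z \in \Mod_M[\overline{K}]$ be the cofiber of $\one \to \Res_{\bar c} \Lan_{\bar c} \one$.
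Its value at $y \in \overline{K}$ is the cofiber of
\[
M[\Path_{\overline{K}}(0,y)] \longto M[\Path_{Q_{A'}}(0,\bar c(y))] \,.
\]
By Lemma~\ref{lem:M}, the condition on $\bar c$ holds if and only if $Z \simeq 0$.
By the projection formula for $\kappa$, the cofiber of $\beta$ at $X$ is $\tilde f_!(\tilde g^* X \otimes Z)$, where $Z$ is regarded as constant along $A'$.
So $\beta$ is an equivalence if $Z \simeq 0$.

Conversely, suppose that $\beta$ is an equivalence.
Let $v : Q_A \to \overline{K}$ and $w : Q_{B'} \to \overline{K}$ be the canonical maps.
For $t \in Q_A$, take $X$ to be constant along $A$ with value $\Lan_t M$.
Then $\tilde g^* X \otimes Z$ is constant along $A'$, and its value is the translate $Z^t$ of $Z$ by $v(t)$.
The stalk of $\tilde f_!(\tilde g^* X \otimes Z)$ at $b'$ is $\Res_w Z^t \otimes \Sigma^\infty_+ A'_{b'}$.
If $b'$ is in the image of $f'$, this has $\Res_w Z^t$ as a retract.
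Hence $Z$ vanishes at $w(s) - v(t)$ for all $s \in Q_{B'}$ and $t \in Q_A$.
These points meet every component of $\overline{K}$, so $Z \simeq 0$.
\end{proof}

\subsection{Maps with Universal Base Change}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Condition (1) is stable under base change. It implies (2) because $\fb^A \simeq \lim_{b \in B} \fb^{A_b}$.
If (2) holds, then $\iota$ takes base changes of $f$ to morphisms in $I$.
By \eqref{eq:pullback}, it takes pullback squares of these maps to pullback squares in $\cT$.
So (3) and (4) follow from Theorem~\ref{thm:A} and its proof.
It remains to deduce (1) from either (3) or (4).

We first show that no fiber of $f$ is empty.
Otherwise $f$ has a base change $u : Y \to S^0 = \{0,1\}$, where $Y$ is non-empty and lies over $0$.
The fiber $F_u$ has $\fb$ as a direct summand, and $\pi_2 \fb \cong \bZ/2$. So (3) fails by Theorem~\ref{thm:C}.
For the pullback of $u$ along $\{0\} \to S^0$, the map $c$ is the projection $\fb^Y \oplus \Sigma \fb \to \fb^Y$.
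Since $\fb$ is not mod $2$ acyclic, (4) fails by Proposition~\ref{prop:criterion}.

Now let $Y$ be a fiber of $f$, and suppose that $\pi_n Q_Y \neq 0$ for some $n \geq 0$.
The right-hand map in the pullback square
\[
\begin{tikzcd}
Y \arrow[r,"g'"] \arrow[d,"u'"'] & Y \sqcup (S^n \times Y) \arrow[d,"u"] \\
\ast \arrow[r,"g"] & \ast \sqcup S^n
\end{tikzcd}
\]
is a base change of $f$.
Under (3), Theorem~\ref{thm:C} shows that $u_!$ and $u'_!$ are the left adjoints of $u^*$ and $u'^*$.
So under either assumption we have $g^* u_! \simeq u'_! g'^*$.

Since $\fb^{S^n \times Y} \simeq \fb^{S^n} \oplus \Map(S^n,Q_Y)$, there is a twist $\tau$ on $S^n \times Y$ that is not pulled back from $S^n$.
Let $t \in Q_{Y \sqcup (S^n \times Y)}$ be the class of the twist $(0,\tau)$, and let $X$ be constant with value $\Lan_t M$.
The component of $t$ is not in the image of $Q_{\ast \sqcup S^n}$, so $u_! X \simeq 0$.
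On the other hand $g'^* X \simeq \one$, and $u'_! \one \simeq M[Y \times \Omega Q_Y]$ is non-zero.
This is a contradiction. Hence $Q_Y$ is contractible, which is (1).
\end{proof}

By Example~\ref{ex:hyp}, the class in Theorem~\ref{thm:D} contains maps that are not equivalences, such as $\Sigma^2 K(\bZ/p,2) \to \ast$.
This is consistent with Theorem~\ref{thm:E}, because the class is not closed under diagonals.

\subsection{Non-existence of a Formalism on Spaces}

The obstruction is already visible for the inclusion of a point into two points.

\begin{lemma}\label{lem:two}
Let $j : \{0\} \to S^0$ be the inclusion.
There is no object $e \in \TwSp(S^0)$ such that $j^* e \simeq \one$ and such that $j^* Z \simeq j^* Z'$ implies $Z \otimes e \simeq Z' \otimes e$.
\end{lemma}

\begin{proof}
Put $Q = Q_{S^0} \simeq \fb$, and let $q : Q \to 0$ be the zero map. Then
\[
\TwSp(S^0) \simeq \Mod_M[Q] \times \Mod_M[Q] \,, \qquad j^*(Z_0,Z_1) \simeq \Lan_q Z_0 \,.
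\]
Suppose that $e = (e_0,e_1)$ has the stated properties, so that $\Lan_q e_0 \simeq M$.
The objects $Z = (\Res_q M, 0)$ and $Z' = (M[Q] \otimes_M \one, 0)$ both pull back to $M[Q]$.
Using Lemma~\ref{lem:thom}(2), we obtain
\[
M[Q] \otimes_M e_0 \simeq \Res_q M \otimes e_0 \simeq \Res_q \Lan_q e_0 \simeq \Res_q M \,.
\]
Evaluating at $0 \in Q$ gives $M[Q] \otimes_M e_0(0) \simeq M$.
Since $\pi_2 Q \cong \bZ/2$, Lemmas~\ref{lem:M} and~\ref{lem:torus} show that $M[Q]$ is free of infinite rank.
So $M$ is an infinite direct sum of copies of the module $e_0(0)$.
By compactness, the identity of $M$ factors through finitely many summands.
This forces $e_0(0) \simeq 0$, and then $M \simeq 0$, which contradicts Lemma~\ref{lem:M}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Note first that if $v$ and $v \circ u$ lie in $E$, then so does $u$.
Indeed, $u$ is the composite of a base change of the diagonal of $v$ and a base change of $v \circ u$.

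Suppose that $f : A \to B$ lies in $E$, is not an equivalence, and has non-empty source.
A map of spaces is an equivalence if it and all its iterated diagonals are surjective on $\pi_0$.
These diagonals lie in $E$ and have source $A$, so we may assume that $f$ is not surjective on $\pi_0$.
By base change, $E$ then contains a map $Y \to S^0$, where $Y$ is non-empty and lies over $0$.
It also contains the further base change $Y \to \ast$, and hence, by the first paragraph, any point $\ast \to Y$.
Composing, we find that $j : \{0\} \to S^0$ lies in $E$.

Put $e = j_! \one$.
The base change of $j$ along itself is the identity, so $j^* e \simeq \one$.
The projection formula gives $Z \otimes e \simeq j_! j^* Z$ for every $Z$.
This contradicts Lemma~\ref{lem:two}.
\end{proof}

\end{document}
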